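\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pow}{[\![t^{-1}]\!]}
\newcommand{\lau}{(\!(t^{-1})\!)}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\MSpec}{MSpec}

\title[A short proof of the ETNF for Drinfeld modules]{A Short Proof of the Equivariant Tamagawa Number Formula for Drinfeld Modules}
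\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Drinfeld modules, special $L$--values, equivariant Tamagawa number formula, class number formula}
\subjclass[2020]{11G09, 11M38}

\begin{document}

\begin{abstract}
Let $K/F$ be an abelian extension of global function fields with Galois group $G$, and let $E$ be a Drinfeld module over the ring of integers of $F$. We give a short, self-contained proof of the equivariant Tamagawa number formula of Ferrara, Green, Higgins and Popescu for $(K/F,E)$, with no restriction on $G$ or on ramification. Both sides of the formula are shown to equal the determinant of one explicit finite matrix. The proof uses no nuclear operators, no trace formula, no group cohomology and no structure theory of Stark units. For $K=F$ it proves Taelman's class number formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

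Taelman's class number formula \cite{T12} writes the special $L$--value of a Drinfeld module as the regulator of a lattice of units times the size of a finite class module. Ferrara, Green, Higgins and Popescu \cite{FGHP} refined it to an identity in $\Fq\lau[G]$, where $G$ is the Galois group of any finite abelian extension. This is the equivariant Tamagawa number formula (ETNF). When the characteristic divides $|G|$, neither the unit lattice nor the class module need have finite projective dimension, and the two factors have to be merged into a single volume.

We prove the ETNF here by linear algebra. The main observation is that the volume is exactly a characteristic polynomial: it is $\det(tI-C)$ for a finite matrix $C$ of power series which records multiplication by $t$.

This introduction recalls the definitions, states the theorem, and compares the proof with earlier ones. The proof occupies \S\S\ref{S:volume}--\ref{S:main}. The Appendix checks the elementary facts which make the definitions meaningful, so that no result of \cite{FGHP} is assumed.

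\subsection{The arithmetic data}\label{S:data}
Let $q$ be a power of a prime $p$, and put $A:=\Fq[t]$, $k:=\Fq(t)$ and $k_\infty:=\Fq\lau$. Let $F/k$ be separable of finite degree $n$, and let $K/F$ be finite abelian with group $G$. The integral closures of $A$ in these fields are $\cO_F$ and $\cO_K$. We put
$$R:=\Fq[G],\qquad K_\infty:=K\otimes_k k_\infty .$$
Thus $A[G]=R[t]$ and, by the normal basis theorem, $K_\infty$ is free of rank $n$ over $k_\infty[G]=R\lau$. We write $\|\cdot\|$ for the maximum of the absolute values on the field factors of $K_\infty$, each normalized by $|t|=q$.

Let $\tau$ be the $q$--power Frobenius and let $E$ be the Drinfeld module given by
$$\varphi_E(t)=t+a_1\tau+\dots+a_r\tau^r\in\cO_F\{\tau\}.$$
If $M$ is an $\cO_F\{\tau\}[G]$--module, $E(M)$ denotes $M$ with $t$ acting through $\varphi_E(t)$. The only fact about Drinfeld modules that we use is the existence of the exponential (\cite[\S4.6]{Goss}, \cite[Prop.~2]{T12}): there is a unique series $\exp_E=\sum_{i\geq0}\alpha_i\tau^i$, with $\alpha_i\in F$ and $\alpha_0=1$, such that $\exp_E\cdot\, t=\varphi_E(t)\cdot\exp_E$, and it satisfies
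\begin{equation}\label{E:entire}
\lim_{i\to\infty}\|\alpha_i\|\,\rho^{q^i}=0\qquad\text{for every }\rho>0.
\end{equation}

\subsection{The special value}\label{S:value}
Let $S$ be a commutative ring and let $N$ be an $S[t]$--module which is finitely generated and projective over $S$. The \emph{size} of $N$ is the characteristic polynomial
$$|N|_S:=\det\nolimits_{S[T]}\big(T-t\mid N[T]\big)\big|_{T=t}\ \in S[t].$$
For $S=R$ we write $|N|_G$, as in \cite{FGHP}.

\begin{definition}
A \emph{taming module} for $K/F$ is a $\tau$--stable, projective $\cO_F[G]$--submodule $\cM\subseteq\cO_K$ of finite index, with $\cO_K/\cM$ supported at the wildly ramified primes.
\end{definition}

We fix such an $\cM$. The condition on the support will play no role. For a nonzero ideal $\fa$ of $\cO_F$, the quotient $\cM/\fa:=\cM/\fa\cM$ is a finite $\cO_F\{\tau\}[G]$--module, projective over $R$ (Lemma \ref{L:projective}). The special value is the Euler product
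\begin{equation}\label{E:Theta}
\Theta^{E,\cM}_{K/F}(0):=\prod_{v\in\MSpec(\cO_F)}\frac{|\cM/v|_G}{|E(\cM/v)|_G},
\end{equation}
whose convergence is part of what we prove. For the interpretation of its factors in terms of Tate modules, which is not needed here, see \cite[\S1.2]{FGHP} and \cite{PR}.

\subsection{Lattices and volumes}\label{S:intro-volumes}
The finite ring $R$ is a product of local rings $R_j$. A unit of $R\lau$ is \emph{monic} if, for each $j$, its $j$--th component lies in $t^{\mathbb Z}\cdot(1+t^{-1}R_j\pow)$. Every class in $R\lau^\times/R[t]^\times$ has exactly one monic representative (Lemma \ref{L:monic}).

An \emph{$A[G]$--lattice} is an $A[G]$--submodule of $K_\infty$ which is the $A$--span of a $k_\infty$--basis of $K_\infty$. The projective ones, $\cM$ among them, are free of rank $n$ over $A[G]$ (Lemma \ref{L:projective}). If $\Lambda_1$ and $\Lambda_2$ are projective, their index $[\Lambda_1:\Lambda_2]_G$ is the monic representative of the determinant of a matrix expressing a basis of $\Lambda_2$ in a basis of $\Lambda_1$.

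Let $\iota:K_\infty\to X$ be either the projection onto $K_\infty/\cM$, or the map to $E(K_\infty)/E(\cM)$ induced by $\exp_E$. Then $\Lambda:=\ker\iota$ is an $A[G]$--lattice and $H:=\coker\iota$ is finite (Lemma \ref{L:admissible}). In the second case $H$ is the class module $H(E/\cM)$. Fix a projective $A[G]$--lattice $\Lambda_0$ for normalization.

\begin{definition}[{\cite[\S4.2]{FGHP}}]\label{D:volume}
A projective $A[G]$--lattice $\Lambda'\supseteq\Lambda$ is \emph{$X$--admissible} if, for some $A$--linear section $s$ of $X\to H$, the subgroup
$$N:=\iota(\Lambda')\oplus s(H)$$
of $X$ is $G$--stable. The \emph{volume} of $X$ is then
$$\Vol(X):=\frac{|N|_G}{[\Lambda':\Lambda_0]_G}.$$
\end{definition}

Admissible lattices exist, and $N$ is finite and $R$--projective (Lemma \ref{L:admissible}). Our proof applies to every choice of $(\Lambda',s)$, so it also shows that the volume is independent of that choice.

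\subsection{The formula and its application}
The theorem to be proved is \cite[Thm.~1.5.1]{FGHP}.

\begin{theorem}[the ETNF for Drinfeld modules]\label{T:ETNF}
For all $K/F$, $E$ and $\cM$ as above, the product \eqref{E:Theta} converges in $1+t^{-1}\Fq\pow[G]$, and
$$\Theta^{E,\cM}_{K/F}(0)=\frac{\Vol(E(K_\infty)/E(\cM))}{\Vol(K_\infty/\cM)}.$$
\end{theorem}

The proof is completed in \S\ref{S:main-ETNF}. The refined Brumer--Stark theorem of \cite{FGHP} and Taelman's formula follow at once, as recalled in \S\ref{S:main-BS}.

\subsection{Proof strategy and earlier work}
The proof has three steps.
\begin{enumerate}
\item Over any coefficient ring, a volume is the determinant of a finite matrix whose formation commutes with specialization (\S\ref{S:volume}).
\item Replacing $\tau$ by $z\tau$ gives such a determinant $D(z)\in R[z]\pow$ (\S\ref{S:deformation}). Its value $D(1)$ is the quotient of volumes in Theorem \ref{T:ETNF}.
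\item Modulo $z^d$ the exponential is bijective, and it preserves $f\cM$ for a suitable $f\in A$. Comparing lattices with $f\cM$ shows that $D(z)$ is the Euler product modulo $z^d$, for every $d$ (\S\ref{S:Euler}).
\end{enumerate}

The earlier proofs of Theorem \ref{T:ETNF} that we know are the original one and those contained in its extensions to $t$--modules, by Green and Popescu \cite{GP}, and to non-abelian groups, by de Frutos-Fern\'andez, Macias Castillo and Mart\'inez Marqu\'es \cite{FMM}. All three follow Taelman. They develop equivariant determinants of nuclear operators, prove a version of Anderson's trace formula \cite{And}, and then compare nuclear determinants with volumes. Beaumont \cite{Bea} combined this method with the variable $z$, and recovered the formula at $z=1$ under an additional hypothesis.

In the non-equivariant case there is a second approach, based on Stark units in place of a trace formula. It is due to Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT}, and was recently streamlined and extended by Caruso, Gazda and Lucas \cite{CGL}. These papers allow general coefficient rings $A$ and higher dimension, which we do not consider. They are the closest to ours in method. The deformation $\tau\mapsto z\tau$ was introduced by Angl\`es and Tavares Ribeiro \cite{ATR}. Treating the Euler product as both a formal and a convergent series in $z$, and passing to an auxiliary ideal, belong to the approach of \cite{ANT,CGL}, and we claim no novelty for these ideas in step (3).

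That approach rests on the structure of the module of $z$--units, for instance on its projectivity over $A[z]$ in \cite{CGL}. Moreover, this module does not in general specialize to the unit lattice at $z=1$, and the discrepancy has to be compared with the class module \cite{ATR}. Step (1), which we believe to be new, removes both tasks. It replaces the units by a module which is free on an explicit basis and commutes with specialization. This is also why the case $p\mid|G|$ needs no extra argument.

\section{A finite volume formula}\label{S:volume}

In this section $S$ is any commutative ring and $S_\infty:=S\lau$. For $x,y\in S_\infty^\times$ we write $x\sim y$ if $x/y\in S[t]^\times$.

\subsection{Indices of free lattices}
A \emph{free lattice} in a finite free $S_\infty$--module is the $S[t]$--span of a basis. For free lattices $L_1$ and $L_2$, let $[L_1:L_2]\in S_\infty^\times$ be the determinant of a matrix expressing a basis of $L_2$ in a basis of $L_1$. It is well defined up to $\sim$, and $[L_1:L_3]\sim[L_1:L_2][L_2:L_3]$. If $L_2\subseteq L_1$ and $N:=L_1/L_2$ is finitely generated and projective over $S$, then
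\begin{equation}\label{E:index-size}
[L_1:L_2]\sim|N|_S.
\end{equation}
Indeed, $N$ is the cokernel both of $L_2\to L_1$ and of $t\otimes1-1\otimes t$ on $S[t]\otimes_SN$. So the two sides are non--zero--divisors which generate the same ideal $\Fitt^0_{S[t]}(N)$.

\subsection{Charts and their determinants}
Let $W$ be a free $S_\infty$--module with basis $e_1,\dots,e_n$, and let $\Lambda_e$ be the $S[t]$--span of this basis. Let $\iota:W\to X$ be a morphism of $S[t]$--modules. For $m\geq n$, consider the following subsets of $S_\infty^m=\bigoplus_{j=1}^mS_\infty e_j$:
$$V:=W\oplus\bigoplus_{j>n}S[t]e_j\quad\supseteq\quad U:=\bigoplus_{j\leq n}S\pow e_j\oplus\bigoplus_{j>n}Se_j.$$

\begin{definition}\label{D:chart}\hfill
\begin{enumerate}
\item A \emph{chart} for $\iota$ is an $S[t]$--linear extension $\pi:V\to X$ of $\iota$ which maps $U$ bijectively onto $X$. Its \emph{matrix} $C\in M_m(S\pow)$ has as $j$--th column the unique $c_j\in U$ such that
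$$\pi(c_j)=t\cdot\pi(e_j)\qquad(1\leq j\leq m).$$
\item An \emph{admissible pair} for $\iota$ consists of a free lattice $\Lambda'\subseteq W$ and an $S[t]$--submodule $N\subseteq X$, finitely generated and projective over $S$, such that $\iota^{-1}(N)=\Lambda'$ and $\iota(W)+N=X$.
\end{enumerate}
\end{definition}

\begin{remark}\label{R:specialize}
Let $g\in S$. Dividing coefficient by coefficient, we see that $S\pow/g=(S/g)\pow$ and $S_\infty/g=(S/g)_\infty$. The $S$--linear bijection $U\to X$ stays bijective modulo $g$. Hence a chart for $\iota$ reduces to a chart for $W/g\to X/g$ over the ring $S/g$, with matrix $C\bmod g$.
\end{remark}

\begin{theorem}[the volume formula]\label{T:volume}
If $C$ is the matrix of a chart for $\iota$, and $(\Lambda',N)$ is an admissible pair for $\iota$, then
$$\det(tI_m-C)\sim[\Lambda_e:\Lambda']\cdot|N|_S.$$
\end{theorem}

\begin{proof}
Since $\det(tI_m-C)$ lies in $t^m(1+t^{-1}S\pow)$, it is a unit of $S_\infty$. So the vectors $te_j-c_j$ span a free lattice $L$ in $S_\infty^m$, and
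$$[S[t]^m:L]\sim\det(tI_m-C).$$

We claim that $L=\ker\pi$. By the definition of $c_j$ we have $L\subseteq\ker\pi$. Every element of $V$ is the sum of an element of $U$ and a finite $S$--linear combination of vectors $t^he_j$ with $h\geq1$. Modulo $L$, the vector $t^he_j$ equals $t^{h-1}c_j$, an element of $V$ in which all exponents of $t$ are less than $h$. By induction on the largest exponent, $V=U+L$. The claim follows, because $\pi$ is injective on $U$.

For $j>n$, use $\iota(W)+N=X$ to choose $w_j\in W$ with $\pi(e_j-w_j)\in N$. Then $V=W\oplus\bigoplus_{j>n}S[t](e_j-w_j)$, and therefore
$$L':=\pi^{-1}(N)=\Lambda'\oplus\bigoplus_{j>n}S[t](e_j-w_j).$$
This is a free lattice in $S_\infty^m$ with a block triangular basis matrix, so $[S[t]^m:L']\sim[\Lambda_e:\Lambda']$. Since $\pi$ is onto, $L'/L\simeq N$. Now \eqref{E:index-size} gives
\[[S[t]^m:L]\sim[S[t]^m:L']\cdot[L':L]\sim[\Lambda_e:\Lambda']\cdot|N|_S.\qedhere\]
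\end{proof}

\begin{remark}
The projection $L\to\bigoplus_{j>n}S[t]e_j$ is a map of finite free $S[t]$--modules with the same kernel and cokernel as $\iota$. For the exponential, it is an explicit model of the complex of units studied in \cite{Mor} and \cite{FMM}.
\end{remark}

\section{The $z$--deformation and its determinant}\label{S:deformation}

\subsection{The deformed exponential}\label{S:deformed-exp}
Let $z$ be a variable, and fix an $A[G]$--basis $\mu_1,\dots,\mu_n$ of $\cM$. Put
$$\bW:=\Big\{\sum_{h\geq0}w_hz^h\ \Big|\ w_h\in K_\infty,\ w_h\to0\Big\}=\bigoplus_{i=1}^nR[z]\lau\,\mu_i.$$
This module is complete for the norm $\|w\|:=\max_h\|w_h\|$. We let $\tau$ and $F$ act on the coefficients $w_h$, and define
$$\varphi_z:=t+\sum_{i=1}^ra_iz^i\tau^i,\qquad\exp_z:=\sum_{i\geq0}\alpha_iz^i\tau^i.$$
We have $\|\alpha_iz^i\tau^i(w)\|\leq\|\alpha_i\|\cdot\|w\|^{q^i}$, so $\exp_z$ converges on $\bW$ by \eqref{E:entire}. Both operators are continuous and $R[z]$--linear. Substituting $z\tau$ for $\tau$ in the functional equation of $\exp_E$ gives
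\begin{equation}\label{E:functional}
\exp_z\cdot\,t=\varphi_z\cdot\exp_z.
\end{equation}
Let $\bX$ be $\bW/\cM[z]$ with $t$ acting through $\varphi_z$. Then $\exp_z$ induces an $R[z][t]$--linear map
$$\iota_z:\bW\to\bX.$$
Reduction modulo $z-1$ is the map $\bW\to K_\infty$, $w\mapsto\sum_hw_h$. It is continuous and commutes with $\tau$ and $F$. So $\iota_z$ reduces modulo $z-1$ to the map $K_\infty\to E(K_\infty)/E(\cM)$ induced by $\exp_E$.

\begin{lemma}\label{L:local}
Let $B_j:=t^{-j}\bigoplus_iR[z]\pow\mu_i$. For $\ell$ large enough, $\exp_z$ maps $B_\ell$ bijectively onto itself.
\end{lemma}

\begin{proof}
Let $\gamma:=\sup_i\|\alpha_i\|$. If $\|w\|\leq1$, then $\|\exp_z(w)-w\|\leq\gamma\|w\|^2$. All norms on the finite dimensional $k_\infty$--space $K_\infty$ are equivalent, so there is a constant $\beta$ such that $B_j$ lies between the balls of radii $\beta^{-1}q^{-j}$ and $\beta q^{-j}$, for every $j$. Hence, for $\ell$ large, $(1-\exp_z)(B_j)\subseteq B_{j+1}$ for all $j\geq\ell$. The series $\sum_{h\geq0}(1-\exp_z)^h$ then converges on $B_\ell$ to an inverse of $\exp_z$.
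\end{proof}

\subsection{The determinant $D(z)$}\label{S:D}
Fix $\ell\geq1$ as in the lemma. We apply \S\ref{S:volume} to $\iota_z$, with $S=R[z]$, $m:=n\ell$, and the basis $e_i:=t^{-\ell}\mu_i$ of $\bW$. Extend $\iota_z$ to $\pi$ by sending $e_{n+1},\dots,e_m$ to the classes in $\bX$ of the $n(\ell-1)$ elements $t^{-h}\mu_i\in\bW$ with $0<h<\ell$. Lemma \ref{L:local} and the decomposition
$$\bW=\cM[z]\ \oplus\ \bigoplus_{i=1}^n\ \bigoplus_{0<h<\ell}R[z]\,t^{-h}\mu_i\ \oplus\ B_\ell$$
show that $\pi$ is a chart. Let $C(z)$ be its matrix, and define
$$D(z):=\det\big(I_m-t^{-1}C(z)\big)\ \in\ 1+t^{-1}R[z]\pow.$$

\begin{corollary}\label{C:D}
Let $g\in R[z]$, $S:=R[z]/g$ and $\cM_S:=\cM\otimes_RS$. If $(\Lambda',N)$ is an admissible pair for $\iota_z\bmod g$, then
$$D(z)\bmod g\ \sim\ [\cM_S:\Lambda']\cdot|N|_S.$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{T:volume} to the chart $\pi\bmod g$ (Remark \ref{R:specialize}), and divide by $[\Lambda_e:\cM_S]\sim t^{n\ell}=t^m$.
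\end{proof}

\section{The Euler product}\label{S:Euler}

\subsection{Deformed Euler factors}
For a nonzero ideal $\fa\subseteq\cO_F$, let $E_z(\cM/\fa)$ be $(\cM/\fa)[z]$ with $t$ acting through $\varphi_z$. Put
$$\theta_\fa(z):=\frac{|\cM/\fa|_G}{|E_z(\cM/\fa)|_{R[z]}}
=\frac{\det\big(1-T^{-1}t\mid(\cM/\fa)[z]\big)}{\det\big(1-T^{-1}\varphi_z\mid(\cM/\fa)[z]\big)}\bigg|_{T=t}.$$
This is an element of $1+t^{-1}R[z]\pow$, and $\theta_v(1)$ is the factor at $v$ in \eqref{E:Theta}. For each $d\geq1$, choose a nonzero $f_d\in A$ such that
$$f_d\,\alpha_i\in\cO_F\qquad\text{for all }i<d.$$

\begin{lemma}\label{L:Euler} The following hold.
\begin{enumerate}
\item $\theta_\fa(z)=\prod_{v\mid\fa}\theta_v(z)$.
\item If $v\nmid f_d$, then $\theta_v(z)\equiv1\bmod z^d$.
\item The product $\theta(z):=\prod_v\theta_v(z)$ converges $t^{-1}$--adically in $R[z]\pow$, and $\theta(z)\equiv\theta_{(f_d)}(z)\bmod z^d$ for every $d$.
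\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Chinese remainder theorem we may assume that $\fa$ is a power of $v$. Filter $\cM/\fa$ by the powers of $v$. The graded pieces $v^j\cM/v^{j+1}\cM$ are $R$--projective (Lemma \ref{L:projective}), so both determinants factor accordingly. For $j\geq1$ we have $\tau(v^j\cM)\subseteq v^{qj}\cM\subseteq v^{j+1}\cM$, so $\varphi_z=t$ on the $j$--th piece. Only $j=0$ contributes to the quotient.

(2) The $\alpha_i$ with $i<d$ are $v$--integral, so $\sum_{i<d}\alpha_iz^i\tau^i$ acts on $(\cM/v)[z]/z^d$. It is invertible, being the identity modulo $z$. By \eqref{E:functional} it conjugates $t$ to $\varphi_z$.

(3) Consider the series in $1+t^{-1}R[z]\pow$ in which, for every $h$, the coefficient of $t^{-h}$ has degree at most $rh$ in $z$. They form a group. This group contains both determinants defining $\theta_v(z)$, because $\varphi_z$ has degree at most $r$ in $z$. If $v\nmid f_d$ and $h\geq1$, the coefficient of $t^{-h}$ in $\theta_v(z)$ is also divisible by $z^d$, so it vanishes when $rh<d$. Since only finitely many $v$ divide each $f_d$, the factors tend to $1$ and the product converges. Reduction modulo $z^d$ is continuous, so the congruence follows from (1) and (2).
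\end{proof}

\subsection{The Euler product as a determinant}

\begin{theorem}\label{T:Euler}
We have $\theta(z)=D(z)$ in $R[z]\pow$.
\end{theorem}

\begin{proof}
It suffices to prove this modulo $z^d$, for every $d\geq1$. Put $S:=R[z]/z^d$, $W:=\bW/z^d$ and $f:=f_d$. On $W$ the operator $\exp_z-1$ is nilpotent. It preserves $f\cM_S$, because for $0<i<d$ we have $q^i\geq2$ and hence
$$\alpha_i\tau^i(f\cM)\subseteq\alpha_if^{q^i}\cM\subseteq f\cM.$$
Therefore $\exp_z$ is bijective on $W$, and $\exp_z(f\cM_S)=f\cM_S$.

In particular, $\iota_z\bmod z^d$ is surjective, with kernel $\Lambda:=\exp_z^{-1}(\cM_S)$. The map $\exp_z$ identifies the $S[t]$--module $\Lambda$ with $\cM_S$, on which $t$ acts through $\varphi_z$. Modulo $z$ the latter is the $A[G]$--module $\cM$. As $z$ is nilpotent, Nakayama's lemma shows that the elements $\exp_z^{-1}(\mu_i)$ generate $\Lambda$ over $S[t]$. They are congruent to the $\mu_i$ modulo $zW$, so they form an $S_\infty$--basis of $W$. Thus $\Lambda$ is a free lattice and $(\Lambda,0)$ is an admissible pair.

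The free lattice $f\cM_S$ lies in both $\cM_S$ and $\Lambda$, and $\exp_z$ induces an $S[t]$--linear isomorphism $\Lambda/f\cM_S\simeq E_z(\cM/f)/z^d$. By Corollary \ref{C:D}, \eqref{E:index-size} and Lemma \ref{L:Euler}(3), we have in $S_\infty^\times$
$$D(z)\ \sim\ [\cM_S:\Lambda]\ \sim\ \frac{[\cM_S:f\cM_S]}{[\Lambda:f\cM_S]}\ \sim\ \theta_{(f)}(z)\ =\ \theta(z).$$
So the image of $D(z)/\theta(z)$ in $S_\infty$ lies in $S[t]\cap(1+t^{-1}S\pow)=\{1\}$.
\end{proof}

\section{The main theorems}\label{S:main}

\subsection{The equivariant Tamagawa number formula}\label{S:main-ETNF}
The following statement contains Theorem \ref{T:ETNF}.

\begin{theorem}\label{T:main}
The product \eqref{E:Theta} converges. With $C(z)$ as in \S\ref{S:D}, we have
$$\Theta^{E,\cM}_{K/F}(0)=\det\big(I_m-t^{-1}C(1)\big)=\frac{\Vol(E(K_\infty)/E(\cM))}{\Vol(K_\infty/\cM)}.$$
\end{theorem}

\begin{proof}
Evaluation at $z=1$ is a continuous ring morphism $R[z]\pow\to R\pow$. So Lemma \ref{L:Euler}(3) gives the convergence, and Theorem \ref{T:Euler} gives the first equality.

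Let $X:=E(K_\infty)/E(\cM)$, and let $\Lambda'$, $s$ and $N$ be any data as in Definition \ref{D:volume}. The lattice $\Lambda'$ is free and $N$ is finite and $R$--projective, by Lemmas \ref{L:projective} and \ref{L:admissible}. Since $X=\iota(K_\infty)\oplus s(H)$ and $\ker\iota\subseteq\Lambda'$, we have $\iota^{-1}(N)=\Lambda'$ and $\iota(K_\infty)+N=X$. Thus $(\Lambda',N)$ is an admissible pair for $\iota=\iota_z\bmod(z-1)$. Corollary \ref{C:D} gives $D(1)\sim[\cM:\Lambda']_G\cdot|N|_G$. Both sides are monic, so
\begin{equation}\label{E:final}
\Theta^{E,\cM}_{K/F}(0)=D(1)=[\cM:\Lambda']_G\cdot|N|_G=\frac{\Vol(X)}{[\Lambda_0:\cM]_G}.
\end{equation}
Finally, for any $K_\infty/\cM$--admissible lattice $\Lambda''$, \eqref{E:index-size} gives
\[\Vol(K_\infty/\cM)=\frac{|\Lambda''/\cM|_G}{[\Lambda'':\Lambda_0]_G}=\frac{[\Lambda'':\cM]_G}{[\Lambda'':\Lambda_0]_G}=[\Lambda_0:\cM]_G.\qedhere\]
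\end{proof}

\noindent{\bf Example.} Let $K=F=k$ and $\varphi_E(t)=t+\tau$, and let $\log_E$ be the inverse series of $\exp_E$. We may take $\mu_1=1$ and $\ell=m=1$, so that $e_1=t^{-1}$. Modulo $A$ we have
$$t\cdot\pi(e_1)=\exp_E(1)\equiv\exp_E(1)-1=\exp_E(1-\log_E1),$$
and $1-\log_E1\in t^{-1}\Fq\pow$. Hence $C(1)=t(1-\log_E1)$. The theorem becomes Carlitz's identity $\prod_P(1-1/P)^{-1}=\log_E1$, where $P$ runs over the monic primes of $A$.

\subsection{The refined Brumer--Stark theorem and Taelman's formula}\label{S:main-BS}
For completeness we recall two consequences, deduced as in \cite[\S6]{FGHP}.

\begin{corollary}
For every $E(K_\infty)/E(\cM)$--admissible lattice $\Lambda'$,
$$[\cM:\Lambda']_G^{-1}\cdot\Theta^{E,\cM}_{K/F}(0)\in\Fitt^0_{A[G]}H(E/\cM).$$
\end{corollary}

\begin{proof}
By \eqref{E:final} this element is $|N|_G$. It generates $\Fitt^0_{A[G]}(N)$, and $N$ surjects onto $H(E/\cM)$.
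\end{proof}

\begin{corollary}
If $p\nmid|G|$, then
$$\Theta^{E,\cO_K}_{K/F}(0)=[\cO_K:\exp_E^{-1}(\cO_K)]_G\cdot|H(E/\cO_K)|_G.$$
For $K=F$ this is the formula of \cite{T12}.
\end{corollary}

\begin{proof}
Averaging over $G$ shows that $\cO_K$ is $\cO_F[G]$--projective, that the lattice $\exp_E^{-1}(\cO_K)$ is $A[G]$--projective, and that $s$ can be chosen $G$--equivariant. Apply \eqref{E:final} with $\Lambda'=\exp_E^{-1}(\cO_K)$ and $N=s(H)$.
\end{proof}

\section{Appendix}

We verify here the facts quoted in \S\S\ref{S:value}--\ref{S:intro-volumes}. Apart from the freeness in Lemma \ref{L:projective}(1), which is standard, they correspond to statements in \cite[\S\S1.4, 4.2 and the Appendix]{FGHP}.

\subsection{Monic representatives}

\begin{lemma}\label{L:monic}
Every class in $R\lau^\times/R[t]^\times$ contains exactly one monic element.
\end{lemma}

\begin{proof}
We may replace $R$ by a local factor, whose maximal ideal $\fm$ is nilpotent. The monic elements form a group. If one of them is a unit of $R[t]$, then it and its inverse are monic polynomials, so it equals $1$. This proves uniqueness.

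Let $u\in R\lau^\times$. Modulo $\fm$ it is a nonzero constant times a monic series. Dividing by lifts of these two factors, we may assume that $u\in1+\fm^i\lau$ with $i\geq1$. Write $u=1+a+b$, with $a\in\fm^i[t]$ and $b\in t^{-1}\fm^i\pow$. Then $1+a\in R[t]^\times$, the element $1+b$ is monic, and $u/((1+a)(1+b))\in1+\fm^{2i}\lau$. After finitely many such steps we reach $1$.
\end{proof}

\subsection{Projective modules}

\begin{lemma}\label{L:projective}\hfill
\begin{enumerate}
\item Every projective $A[G]$--lattice is the $A[G]$--span of an $R\lau$--basis of $K_\infty$. This applies to $\cM$.
\item For nonzero ideals $\fa\subseteq\fb$ of $\cO_F$, the module $\fb\cM/\fa\cM$ is finite and $R$--projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Lambda$ be a projective lattice, and let $\kappa$ be a residue field of $R$. The $\kappa[t]$--module $\Lambda\otimes_R\kappa$ is projective, hence free. Its rank is $n$, because $\Lambda\otimes_Ak_\infty=K_\infty\simeq R\lau^n$. The product of the fields $\kappa$ is the quotient of $R$ by a nilpotent ideal, so $\Lambda$ has $n$ generators over $R[t]$, by Nakayama's lemma. They generate the free $R\lau$--module $K_\infty$ of rank $n$, so they are a basis of it.

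The module $\cM$ is a lattice because it has finite index in $\cO_K$. It is $A[G]$--projective because $\cO_F[G]$ is $A[G]$--free.

(2) The module $\cM$ is a direct summand of some $\cO_F[G]^h$. Therefore $\fb\cM/\fa\cM$ is a direct summand of the finite free $R$--module $(\fb/\fa)^h\otimes_{\Fq}R$.
\end{proof}

\subsection{Admissible lattices}
Part (1) below is Taelman's unit theorem \cite{T10}, with his argument.

\begin{lemma}\label{L:admissible}
Let $\iota:K_\infty\to X$ be one of the two maps in \S\ref{S:intro-volumes}.
\begin{enumerate}
\item $\Lambda=\ker\iota$ is an $A[G]$--lattice and $H=\coker\iota$ is finite.
\item $X$--admissible lattices exist.
\item Every module $N$ as in Definition \ref{D:volume} is finite and $R$--projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B:=t^{-\ell}\bigoplus_iR\pow\mu_i$, a compact open subgroup of $K_\infty$. By Lemma \ref{L:local}, reduced modulo $z-1$, the map $\exp_E$ is an automorphism of $B$. So in both cases $\iota$ is injective on $B$, and $X/\iota(B)=K_\infty/(\cM+B)$ is finite. Hence $\Lambda\cap B=0$, and both $H$ and $K_\infty/(\Lambda+B)$ are finite. Thus $\Lambda$ is a discrete and cocompact $A[G]$--submodule of $K_\infty$, that is, a lattice.

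(2) The $A$--module $\iota(K_\infty)$ is divisible, hence injective, so an $A$--linear section $s:H\to X$ exists. The space $k\Lambda$ is dense in $K_\infty$, so it contains elements $b_i\in\mu_i+B$, for $1\leq i\leq n$. They form an $R\lau$--basis of $K_\infty$ and, by counting dimensions, a $k[G]$--basis of $k\Lambda$.

The finitely many elements $\sigma s(x)-s(\sigma x)$, for $\sigma\in G$ and $x\in H$, are $A$--torsion elements of $\iota(K_\infty)$. So they have preimages in $k\Lambda$. For a suitable nonzero $a\in A$, the free lattice $\Lambda':=a^{-1}\bigoplus_iA[G]b_i$ contains $\Lambda$ and one preimage of each. Then $\iota(\Lambda')\oplus s(H)$ is $G$--stable.

(3) The module $N$ is finite because $\Lambda'/\Lambda$ and $H$ are. As $R$--modules, $X\simeq K_\infty/\cM$ and $X/N\simeq K_\infty/\Lambda'$. By Lemma \ref{L:projective}(1), both are isomorphic to the free $R$--module $(k_\infty/A)^n\otimes_{\Fq}R$. So $X\to X/N$ splits over $R$, and $N$ is a direct summand of a free $R$--module.
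\end{proof}

\end{document}
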